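\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\conf}[1]{\mathit{Conf}(#1)}
\newcommand{\Aand}{\mathsf{A}_{\wedge}}
\newcommand{\Aor}{\mathsf{A}_{\vee}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Domains and Gate Libraries for\\ Semimodular Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semimodular circuits are the classical model of asynchronous hardware that works whatever the delays of its gates. Their computations form a lattice, which is distributive when every event has a single set of causes. It is known since the 1980s that NAND gates suffice for building distributive circuits, and that NAND and NOR gates together suffice for semimodular ones. Whether NAND gates alone suffice was left open. We answer in the negative: every semimodular circuit of NAND gates, of any fan-in, becomes distributive after finitely many steps. We then determine all the gate libraries that can implement every cyclic semimodular circuit. They are the libraries contained in none of three explicit classes, which gives an analogue of Post's completeness criterion. In particular the single gate $a\wedge\neg b$ is complete, while NAND together with XOR is not. Both directions rest on viewing an event as a class of interchangeable irreducibles, as proposed by Baldan, Corradini and Gadducci for formalisms with fusions.
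\end{abstract}

\begin{IEEEkeywords}
Asynchronous circuits, event structures, or-causality, functional completeness.
\end{IEEEkeywords}

\section{Introduction}

Semimodular circuits were introduced by Muller and Bartky~\cite{MB} and have been a reference model for clockless hardware ever since~\cite{Var,CKKLY}. A gate whose output disagrees with its inputs is \emph{excited}, and it may switch after an arbitrary delay. The circuit is semimodular when no gate can lose its excitation without switching, so that no choice of delays produces a hazard.

A basic problem for the model is to decide from which gates such circuits can be built. Every Boolean function can be computed with NAND gates, but this is of little help. If a gate is replaced by a network computing the same function, the new internal signals have delays of their own, and semimodularity is usually lost.

The answer turns out to depend on the kind of causality that the circuit displays. As an example, consider the circuit with signals $a,b,c,d$, all initially $0$, and gates
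\begin{equation}\label{eq:run}
\begin{gathered}
a:=\neg d,\qquad b:=\neg d,\qquad c:=a\vee b,\\
d:=(a\wedge b\wedge c)\vee(d\wedge(a\vee b\vee c)).
\end{gathered}
\end{equation}
Signals $a$ and $b$ rise concurrently, and $c$ may rise as soon as one of them has done so. When all three are high $d$ rises. Then $a$ and $b$ fall, followed by $c$ and $d$, and the cycle starts again. The circuit is semimodular. However, the rise of $c$ has two minimal histories, $\{a,c\}$ and $\{b,c\}$, whose intersection is not a computation. This phenomenon is known as \emph{or-causality}~\cite{YKKLP}, and circuits that are free from it are called \emph{distributive}.

Varshavsky, Kishinevsky, Marakhovsky and Rosenblum \cite{VKMR,Var} showed that two-input NAND gates suffice for distributive circuits, and that two-input NAND and NOR gates together suffice for semimodular ones. They left open whether the NOR gates can be avoided, and we know of no later answer.\footnote{These results are recalled informally, and we have not compared the wording of the original definitions with ours. None of our proofs depends on them.} We address this question and a more general one. Can NAND gates alone sustain or-causality? Which libraries of gates can?

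Our guide is the work of Baldan, Corradini and Gadducci~\cite{BCG} on computations that merge parts of the state. There an event is a class of \emph{interchangeable irreducibles}, one for each of its minimal enablings. The resulting \emph{weak prime} domains are prime exactly when all the classes are singletons, and an unstable event structure can be presented by keeping the irreducibles apart and then identifying those in the same class. Circuits are not considered in~\cite{BCG}, but the first three events of~(\ref{eq:run}) form its running example, and we use its point of view in two ways.

First, we show that in a NAND circuit the classes eventually become singletons. Each falling transition must be awaited by some rising transition, and each rising transition can await only one. Over a period there are as many rises as falls, hence no rise is left that could be enabled in two ways. It follows that no semimodular NAND circuit implements~(\ref{eq:run}), whatever its size and fan-in.

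Second, we realise an arbitrary cyclic semimodular behaviour by building one detector for each irreducible and joining the detectors of the same class with OR gates. The construction works for every library not excluded by the counting argument or by monotonicity, so that the two results combine into an exact criterion.

The paper is organised in five further sections. Section~\ref{se:back} recalls circuits and relates them to weak prime domains. Section~\ref{se:nand} answers the question on NAND gates. Section~\ref{se:build} presents the construction, and Section~\ref{se:post} derives the classification of complete libraries. Section~\ref{se:conc} discusses related work and what remains open.

\section{Background: Circuits and Their Domains}\label{se:back}

\subsection{Semimodular Circuits}

We work in Muller's model, where gates have arbitrary delays and wires have none.

\begin{definition}[circuit]
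A \emph{circuit} $C$ consists of a finite set $Z$ of \emph{signals}, a \emph{gate} $f_z:\{0,1\}^Z\to\{0,1\}$ for each $z\in Z$, and an initial state $s_0\in\{0,1\}^Z$. A signal $z$ is \emph{excited} in a state $s$ if $f_z(s)\neq s(z)$, and \emph{stable} otherwise. A \emph{run} is a sequence of steps, each switching one excited signal.

The circuit is \emph{semimodular} if, in every reachable state, switching an excited signal leaves all the other excited signals excited. It is \emph{cyclic} if $s_0$ can be reached from every reachable state.
\end{definition}

The \emph{inputs} of $z$ are the signals on which $f_z$ depends, and they may include $z$. A \emph{library} $\mathcal L$ is a set of Boolean functions. A \emph{minor} of a function is obtained by replacing each argument with a signal or a constant, repetitions being allowed. A circuit is \emph{over} $\mathcal L$ if its gates are minors of members of $\mathcal L$.

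A \emph{configuration} is a vector $x\in\mathbb N^Z$ that counts how many times each signal switches in some finite run from $s_0$. It determines the state $s_0\oplus(x\bmod 2)$. The set $\conf C$ of configurations is ordered componentwise. For vectors, $\vee$ and $\wedge$ denote componentwise maximum and minimum, and $z$ denotes the unit vector of signal $z$. The next fact is classical~\cite{MB,Kel}.

\begin{lemma}[joins]\label{le:join}
Let $C$ be semimodular and $x,y\in\conf C$. Then $x\vee y$ is a configuration, and it can be reached from $x$.
\end{lemma}

\begin{proof}
Let $z$ be excited in a reachable state and let $\sigma$ be a run from that state. By semimodularity, $z$ commutes with every step of $\sigma$ up to the first switch of $z$, if there is one. Hence, after switching $z$, we can still perform $\sigma$ with that first switch removed. Start with a run $\sigma$ leading to $y$, and apply this observation to the successive steps of a run leading to $x$. What is left of $\sigma$ leads from $x$ to $x\vee y$.
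\end{proof}

In particular, $z$ is excited at $x$ iff $x+z\in\conf C$. Moreover, if $\gamma$ is an \emph{even} configuration, i.e., all its entries are even, then the configurations above $\gamma$ are those in $\gamma+\conf C$.

\subsection{Events and Irreducibles}

An \emph{event} $e=(z,k)$, with $k\geq1$, stands for the $k$-th switch of $z$. It is a \emph{rise} or a \emph{fall} according to the value it gives to $z$. A configuration $x$ \emph{contains} $e$ if $x_z\geq k$, and it \emph{enables} $e$ if $x_z=k-1$ and $z$ is excited at $x$. An \emph{irreducible} of $e$ is a minimal configuration containing $e$.

\begin{lemma}[enabling via irreducibles]\label{le:irr}
Let $C$ be semimodular and $e=(z,k)$. If $i$ is an irreducible of $e$, then $i-z$ is a configuration enabling $e$. A configuration $x$ with $x_z=k-1$ enables $e$ iff $x\geq i-z$ for some irreducible $i$ of $e$.
\end{lemma}

\begin{proof}
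By minimality, every run leading to $i$ ends with $e$. If $x\geq i-z$, then $x+z=x\vee i$ is a configuration. Conversely, if $x+z$ is a configuration, then it lies above some irreducible of $e$.
\end{proof}

Thus $\conf C$ is the set of finite configurations of an event structure without conflicts~\cite{Win}. In the terminology of~\cite[Sect.~III]{BCG}, it generates a weak prime domain in which the irreducibles of each event are interchangeable. The domain is prime when no event has two irreducibles or, equivalently, when $\conf C$ is closed under $\wedge$.

\begin{definition}[distributivity]
A semimodular circuit is \emph{distributive} if its configurations are closed under $\wedge$. It is \emph{eventually distributive} if this holds for the configurations above some fixed configuration.
\end{definition}

For a cyclic circuit the two notions agree, since every configuration lies below an even one.

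\subsection{Implementations}

An implementation may use any number of auxiliary signals, but it has to preserve the visible behaviour.

\begin{definition}[implementation, completeness]
A circuit $D$ \emph{implements} $C$ if $D$ is semimodular, the signals of $C$ are signals of $D$ with the same initial values, and the runs of $C$ are exactly the sequences obtained from the runs of $D$ by erasing the other, \emph{hidden}, signals. A library is \emph{complete} if every cyclic semimodular circuit is implemented by a circuit over it.
\end{definition}

Implementation is transitive, and $D$ is not required to be cyclic. We write $\pi$ for the projection of configurations on the visible signals.

\begin{lemma}[hiding preserves distributivity]\label{le:hide}
If $D$ implements a semimodular circuit $C$ and $D$ is eventually distributive, then so is $C$.
\end{lemma}

\begin{proof}
Let the configurations of $D$ above $x_0$ be closed under $\wedge$, and let $\pi(x),\pi(y)\geq\pi(x_0)$ be configurations of $C$. Then $(x\vee x_0)\wedge(y\vee x_0)$ is a configuration of $D$, and its projection is $\pi(x)\wedge\pi(y)$.
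\end{proof}

A buffer or an inverter can always be added at the output of a gate, before the wire forks.

\begin{lemma}[output delays]\label{le:delay}
Let $C$ be semimodular and $\varepsilon\in\{0,1\}$. Replace a gate $z:=f$ with $z':=f\oplus\varepsilon$ and $z:=z'\oplus\varepsilon$, where $z'$ is a new signal, initialised so that $z$ is stable. The resulting circuit implements $C$.
\end{lemma}

\begin{proof}
Up to complementing $z'$, we can assume $\varepsilon=0$. When $z'=z$, the signal $z'$ is excited exactly when $z$ is excited in $C$. From that moment, by semimodularity of $C$, the function $f$ keeps its value until $z$ switches. Hence $z'$ and then $z$ can switch, and neither can lose its excitation. The other gates do not read $z'$ and behave as in $C$.
\end{proof}

\subsection{Cyclic Circuits}

A signal is \emph{active} if it switches in some run. A cyclic circuit splits into independent parts, in each of which the signals proceed at comparable rates. This is a version for circuits of known results on persistent systems~\cite{LR,BD}.

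\begin{lemma}[blocks and periods]\label{le:block}
The active signals of a cyclic semimodular circuit can be partitioned into \emph{blocks} such that the following hold.
\begin{enumerate}
\item A vector supported on the active signals is a configuration iff its restriction to each block, extended by zeros, is a configuration.
\item Each block is the support of an even configuration $\gamma$, called its \emph{period}, with this property: for all $n\in\mathbb N$ and all configurations $x$, if $x_z>(n+1)\gamma_z$ for some $z$ in the block, then $x\geq n\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of even configurations, which is closed under sums. If $\alpha,\beta\in\Gamma$, then $(\alpha\vee\beta)-\beta\in\Gamma$ by Lemma~\ref{le:join}. In particular $\alpha-\beta\in\Gamma$ whenever $\beta\leq\alpha$, and thus
\[
\alpha\wedge\beta=\alpha-((\alpha\vee\beta)-\beta)\in\Gamma .
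\]
Therefore the minimal non-zero elements $\alpha_1,\dots,\alpha_t$ of $\Gamma$ have disjoint supports, and they generate $\Gamma$ under sums. We take their supports as blocks. Let $N=2^{|Z|}$. By cyclicity, for each configuration $x$ there is $w\in\mathbb N^Z$, with entries at most $N$, such that $x+w\in\Gamma$. Hence the blocks cover the active signals.

1) If all the restrictions of $x$ are configurations, then so is their join $x$. Conversely, let $x$ be a configuration and let $\beta$ be a large multiple of $\sum_{i\neq j}\alpha_i$. Then the restriction of $x$ to the $j$-th block is the configuration $(x\vee\beta)-\beta$.

2) Take $\gamma=N\alpha_j$. On the $j$-th block we have $x+w=m\alpha_j$ for some $m$, hence $(m-N)\alpha_j\leq x\leq m\alpha_j$ there. If $x_z>(n+1)\gamma_z$, then $m>(n+1)N$, and so $x\geq n\gamma$.
\end{proof}

We call a cyclic semimodular circuit \emph{elementary} if all its signals are active and form a single block. Freezing the signals outside a block at their initial values gives an elementary circuit, whose gates are minors of the original ones. In an elementary circuit every configuration enables some event, and only finitely many configurations omit a given event. For $e=(z,k)$ we write $e+n$ for the event $(z,k+n\gamma_z)$, which occurs $n$ periods later.

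\section{NAND Circuits and Prime Domains}\label{se:nand}

In this section we prove that NAND gates cannot sustain or-causality. The argument applies to a larger class of gates.

\begin{definition}[the classes $\Aand$ and $\Aor$]
A function is \emph{affine} if it is the parity of a set of its arguments, or the negation of such a parity. The class $\Aand$ consists of the affine functions, the conjunctions of a set of arguments, and the negations of such conjunctions. The class $\Aor$ is defined in the same way, with disjunctions in place of conjunctions.
\end{definition}

Both classes are closed under minors. Until Theorem~\ref{th:nand} we fix an elementary circuit over $\Aand$, with period $\gamma$, in which no signal is an input of itself. A gate that is not affine, i.e., an AND or a NAND with at least two inputs, is called \emph{conjunctive}. An event of a conjunctive gate is \emph{disjunctive} if it gives the signal the value that the gate takes when some input is $0$. These are the falls of an AND and the rises of a NAND, and they are the events that might have several irreducibles.

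\subsection{Releasing Events}

We look at what happens when an event is postponed for as long as possible. The configurations omitting $e=(a,k)$ form a finite set closed under joins, so there is a greatest one, denoted by $m(e)$. By maximality, $e$ is the only event enabled at $m(e)$.

\begin{definition}[release]
An event $e=(a,k)$ \emph{releases} the events that are enabled at $m(e)+a$.
\end{definition}

Every event releases at least one event. Suppose that $e=(a,k)$ releases an event of $g$. Then $g\neq a$, because $a$ is stable right after it switches. So $g$ is stable at $m(e)$ and becomes excited when $a$ switches, whence $a$ is an input of $g$. If $e$ is a fall and $g$ is conjunctive, all the inputs of $g$ are $1$ at $m(e)$ and the released event is disjunctive.

The relation is also periodic. In fact $\gamma$ omits $e+1$, so $m(e+1)\geq\gamma$, and therefore $m(e+1)=m(e)+\gamma$. Thus, if $e$ releases $e'$, then $e+1$ releases $e'+1$.

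The key observation is that a disjunctive event released by a fall cannot be enabled in any other way.

\begin{lemma}[released events have one cause]\label{le:release}
Let $g$ be conjunctive and let a fall $e$ release $e'=(g,l)$. Then
\begin{enumerate}
\item a configuration $x$ with $x_g=l-1$ enables $e'$ iff it contains $e$;
\item no other fall releases $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(a,k)$, and note that $m(e)_g=l-1$.

1) If $x$ enables $e'$ and omits $e$, then $x+g$ omits $e$ as well. Hence $x+g\leq m(e)$, which contradicts $m(e)_g=l-1$.

Conversely, assume that $x$ contains $e$ and that $g$ is stable at $x$. Since the next event of $g$ is disjunctive, all the inputs of $g$ are $1$ at $x$, as they are at $m(e)$. Each entry of $y=x\vee m(e)$ is the corresponding entry of $x$ or of $m(e)$. So all the inputs of $g$ are $1$ at $y$, and $y_g=l-1$, which means that $g$ is stable at $y$. On the other hand $y\geq m(e)+a$. By Lemma~\ref{le:join}, $y$ is reached from $m(e)+a$ without switching $g$, so $g$ is excited at $y$ by semimodularity. This is a contradiction.

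2) Let a fall $\bar e$ also release $e'$. Then $m(\bar e)_g=l-1$ and $m(\bar e)$ does not enable $e'$. By point~1 it omits $e$, whence $m(\bar e)\leq m(e)$. By symmetry the two configurations are equal. Since $m(e)$ enables only $e$, we get $\bar e=e$.
\end{proof}

We next show that the lemma applies to almost all disjunctive events.

\begin{lemma}[counting falls]\label{le:count}
All but finitely many disjunctive events are released by a fall.
\end{lemma}

\begin{proof}
Group the events into \emph{orbits} under $e\mapsto e+1$. A signal $g$ has $\gamma_g/2$ orbits of falls and as many of rises. For each orbit of falls, choose a member and an event that it releases, and \emph{charge} the orbit to the signal of the released event. We claim that at most $\gamma_g/2$ orbits are charged to any signal $g$.

Let $g$ be affine. A switch of an input excites $g$ if $g$ is stable, and it cannot occur while $g$ is excited, since it would remove the excitation. Hence switches of inputs and switches of $g$ alternate. Along a run leading from $0$ to $\gamma$, which returns to the initial state, their numbers are therefore equal. So $\gamma_g=\sum_a\gamma_a$, where $a$ ranges over the inputs of $g$. These inputs have $\gamma_g/2$ orbits of falls in all, and only those can be charged to $g$.

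Let $g$ be conjunctive. The chosen released events of $g$ are disjunctive. By periodicity and Lemma~\ref{le:release}(2), those chosen for distinct orbits of falls lie in distinct orbits. Since $g$ has $\gamma_g/2$ orbits of disjunctive events, the claim follows.

Altogether $\sum_g\gamma_g/2$ orbits are charged, so the bound is attained for every $g$. Hence each orbit of disjunctive events has a member that is released by a fall. By periodicity, so are all its later members.
\end{proof}

\subsection{From NAND Circuits to Prime Domains}

The other events have a single enabling for a simpler reason.

\begin{lemma}[unique enablings]\label{le:unique}
For all but finitely many events $e'=(g,l)$ there is a vector $p(e')$ such that a configuration $x$ with $x_g=l-1$ enables $e'$ iff $x\geq p(e')$.
\end{lemma}

\begin{proof}
For disjunctive events this follows from Lemmas~\ref{le:release}(1) and~\ref{le:count}. Let $e'$ be any other event. While $e'$ is enabled no input of $g$ can switch, since this would remove the excitation. Fix a configuration $y$ enabling $e'$. Let $p(e')$ agree with $y$ on the inputs of $g$ and be $0$ elsewhere.

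Let $x_g=l-1$. Then $x\vee y$ is reached from both $x$ and $y$ without switching $g$. If $x$ enables $e'$, no input switches between $x$ and $x\vee y$, and so $x\geq p(e')$. Conversely, no input switches between $y$ and $x\vee y$. Hence, if $x\geq p(e')$, then $x$ agrees with $y$ on the inputs of $g$ and it enables $e'$.
\end{proof}

We can now drop the assumptions made on the circuit.

\begin{theorem}[eventual distributivity]\label{th:nand}
Every semimodular circuit over $\Aand$, or over $\Aor$, is eventually distributive.
\end{theorem}

\begin{proof}
Complementing all the signals turns a circuit over $\Aor$ into one over $\Aand$ with the same configurations, so we consider only $\Aand$. By Lemmas~\ref{le:delay} and~\ref{le:hide} we can add a buffer after every gate, so that no signal is an input of itself. Restart the circuit from a state in a terminal strongly connected component of its graph of reachable states. It is now cyclic, and by Lemma~\ref{le:block}(1) we can treat its blocks separately. We are thus in the setting of the previous lemmas.

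Choose $n$ such that $n\gamma$ contains all the exceptions to Lemma~\ref{le:unique}, and let $x,y\geq n\gamma$ be configurations. We show that $w\wedge y$ is a configuration for each $w$ along a run from $n\gamma$ to $x$. This is clear for $w=n\gamma$. Consider a step of the run that performs $e'=(g,l)$ at $w$. If $y$ omits $e'$, then $w\wedge y$ does not change. Otherwise $e'$ also occurs on a run leading to $y$, so both $w$ and $y$ lie above $p(e')$. As $(w\wedge y)_g=l-1$, the configuration $w\wedge y$ enables $e'$. Therefore $(w+g)\wedge y=(w\wedge y)+g$ is a configuration. At the end of the run we get that $x\wedge y$ is a configuration.
\end{proof}

This answers the question raised in the introduction.

\begin{corollary}[NAND is not complete]\label{co:nand}
A cyclic semimodular circuit that is not distributive, such as~(\ref{eq:run}), has no implementation over $\Aand$ or over $\Aor$. In particular, it has no implementation by NAND gates of any fan-in.
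\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:nand} and Lemma~\ref{le:hide}, and recall that an eventually distributive cyclic circuit is distributive. Circuit~(\ref{eq:run}) has the configurations $a+c$ and $b+c$, while their meet $c$ is not a configuration.
\end{proof}

\section{From Weak Prime Domains to Circuits}\label{se:build}

We now turn to the libraries that do suffice. A \emph{binary gate} is a function of two distinct signals that takes one of its values at exactly one point, called its \emph{corner}. It has \emph{type $11$} (AND, NAND) or \emph{type $00$} (OR, NOR) if that is its corner. Otherwise it is \emph{mixed}, like $a\wedge\neg b$.

\begin{definition}[rich library]
A library is \emph{rich} if its minors include the inverter, and they also include either a mixed gate, or both a gate of type $11$ and one of type $00$.
\end{definition}

Our aim is to prove that rich libraries are complete. Inactive signals can be given constant gates, and by Lemma~\ref{le:block}(1) distinct blocks can be implemented side by side. Hence we fix an elementary circuit $C$ with period $\gamma$.

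\subsection{Periodic Enablings}

It is convenient to allow events $(z,k)$ with $k\leq0$, which are contained in every configuration. The \emph{round} of $(z,k)$ is the integer $r$ such that $r\gamma_z<k\leq(r+1)\gamma_z$. Then Lemma~\ref{le:block}(2) reads as follows.
\begin{itemize}
\item[(L)] A configuration that contains an event of round $r$ contains all the events of rounds up to $r-2$.
\end{itemize}
For an event $e$ of $z$ in round $1$, let $\Pi(e)$ be the set of the vectors $i-z$, where $i$ ranges over the irreducibles of $e$. Extend this to all events by $\Pi(e+n)=\Pi(e)+n\gamma$, for $n\in\mathbb Z$.

\begin{lemma}[enablings are local]\label{le:local}
Let $e=(z,k)$ be in round $r$.
\begin{enumerate}
\item For $p\in\Pi(e)$ and $y\in Z$, the round of the event $(y,p_y)$ lies between $r-2$ and $r+1$.
\item If $r\geq0$, a configuration $x$ with $x_z=k-1$ enables $e$ iff $x\geq p$ for some $p\in\Pi(e)$.
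\end{enumerate}
\end{lemma}

\begin{proof}
1) For $r=1$, the vector $p$ is a configuration omitting $e$, so $0\leq p\leq3\gamma$ by (L). Shifting gives $(r-1)\gamma\leq p\leq(r+2)\gamma$ in general.

2) If $x\geq(r-1)\gamma$, then $x-(r-1)\gamma$ is a configuration with the same state as $x$, and we apply Lemma~\ref{le:irr} to it. Otherwise both conditions are false, the first by (L) and the second by the inequality above.
\end{proof}

\subsection{A Network for a Circuit}

We first build an implementation $A$ that uses one auxiliary kind of gate. It consists of a sequential process $P_z$ for each $z\in Z$, together with some trees of gates. A process toggles variables of its own, and waits for conditions on arbitrary signals. The hardware is reused every $14$ rounds, so that $e$ and $e+14$ name the same components.

\smallskip\noindent\textbf{Construction (network for an elementary circuit)}

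\emph{Detectors.} For each event $e$, take a tree $T_e$ of two-input AND and OR gates computing
\[
\bigvee_{p\in\Pi(e)}\ \bigwedge_{y\in Z}\ [\,(y,p_y)\text{ has occurred}\,].
\]
Thus there is one conjunction for each irreducible, and the OR gates merge the class into a single event. Every leaf is a variable of its own, called a \emph{flag} of the event $(y,p_y)$ that it names.

\emph{Outputs.} Each event $e$ also has a variable $t_e$, its \emph{trigger}. For $k$ odd, the events $e=(z,k)$ and $e'=(z,k+1)$ lie in the same round, and we add the \emph{pulse gate} $t_e\wedge\neg t_{e'}$. The pulse gates of $z$ feed a tree of two-input OR gates. The gate of $z$ copies the root of this tree if $s_0(z)=0$, and inverts it otherwise.

\emph{Processes.} There are further variables $d_{z,r}$, with $d_{z,r+7}=\neg d_{z,r}$, which mark the end of rounds. In round $r=0,1,2,\dots$ the process $P_z$ does the following.
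\begin{enumerate}
\item For each $y\in Z$, wait until $d_{y,r-2}$ is on.
\item For each event $e$ of $z$ in round $r-3$, wait in turn for each gate of $T_e$ to be on, and for each gate of $T_{e-7}$ to be off.
\item For each event $e=(z,k)$ of round $r$, in order:
 \begin{enumerate}
 \item wait until the root of $T_e$ is on;
 \item toggle $t_e$ and $t_{e+7}$;
 \item wait until $z$ has the value $s_0(z)\oplus(k\bmod2)$;
 \item toggle the flags of $e$ and of $e+7$.
 \end{enumerate}
\item Toggle $d_{z,r}$.
\end{enumerate}
Rounds $r$ and $r+7$ toggle the same variables, and we let them do so in the same order. Initially the variables of rounds $-7,\dots,-1$ are on, those of rounds $0,\dots,6$ are off, and all the detector and output gates are stable. So a variable of round $r$ is switched on in round $r$ and off in round $r+7$. Negative rounds count as finished.

\emph{Rings.} A process is realised by a ring of signals $h_1,\dots,h_m$, called \emph{stations}, all initially $0$. Station $h_j$ follows $u=h_{j-1}$, and $h_1$ follows $u=\neg h_m$. A single edge travels around the ring, rising during rounds $0,\dots,6$ and falling during rounds $7,\dots,13$. A toggle and its repetition seven rounds later share a \emph{plain} station $h:=u$, and the variable is $h$ or $\neg h$. A wait for a literal $\ell$ in the first half is a \emph{guarded} station
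\begin{equation}\label{eq:guard}
h:=u\wedge(h\vee\ell),
\end{equation}
which holds the rising edge until $\ell$ is true and lets the falling edge through. A wait in the second half is the same station with $u$ and $h$ complemented. The stations are placed in program order.

\smallskip

Whatever the guards do, only the station at the travelling edge can be excited, so each ring executes its program. We first check that the processes stay close to each other.

\begin{lemma}[synchronisation]\label{le:sync}
In every run of $A$, if some process has completed step~1 of round $r$, then all processes have finished round $r-2$. While $P_z$ is in step~1 of round $r$, the variable $d_{y,r-2}$ is on iff $P_y$ has finished round $r-2$.
\end{lemma}

\begin{proof}
We proceed by induction on the run. Let $P_z$ be in step~1 of round $r$. Either $r=0$ or $P_z$ has completed step~1 of round $r-1$, so $P_y$ has finished round $r-3$. As $P_z$ has not finished round $r$, the process $P_y$ has not completed step~1 of round $r+2$. The variable $d_{y,r-2}$ is switched off at the end of round $r-9$, on at the end of round $r-2$, and off again at the end of round $r+5$. This gives the second assertion, and the first follows from it.
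\end{proof}

Let $e$ be an event of $z$ in round $\rho$. The \emph{rising phase} of $T_e$ lasts from the end of step~2 of round $\rho-4$ of $P_z$ to the end of its step~2 of round $\rho+3$. The \emph{falling phase} lasts from then to the end of step~2 of round $\rho+10$, when the next rising phase begins.

\begin{lemma}[phases of a detector]\label{le:phase}
During a rising phase, the leaves and gates of $T_e$ only switch on, and no gate of $T_e$ loses its excitation without switching. All the leaves are on by the time $P_z$ starts step~2 of round $\rho+3$. The dual statements hold for a falling phase.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:local}(1), the leaves are switched on in step~3 of rounds $\rho-2,\dots,\rho+1$. By Lemma~\ref{le:sync}, this happens after $P_z$ has finished round $\rho-4$ and before it starts step~2 of round $\rho+3$. In the same way, they are switched off after $P_z$ has finished round $\rho+3$ and before it starts step~2 of round $\rho+10$.

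Suppose that all the gates of $T_e$ are stable when a rising phase begins, or at the start of the run if the phase is already under way. The gates are monotone and the leaves only switch on. Hence the gates only switch on, and an excited gate stays excited until it switches. The phase ends only after $P_z$ has seen each gate on, so all the gates are stable when the next phase begins. Falling phases are dual, and we conclude by induction on the phases.
\end{proof}

We can now show that the network behaves as intended.

\begin{proposition}[correctness of the network]\label{pr:net}
The circuit $A$ implements $C$.
\end{proposition}

\begin{proof}
\emph{Semimodularity.} The gates of the detectors are covered by Lemma~\ref{le:phase}.

Consider the outputs. Let $e=(z,k)$ and $e'=(z,k+1)$ with $k$ odd. Switching $t_e$ on starts a pulse, and switching $t_{e'}$ on ends it. Seven rounds later $t_e$ is switched off before $t_{e'}$, which does not excite the pulse gate. So each execution of step~3b excites exactly one pulse gate, while all the other pulse gates of $z$ are off. The change travels along one branch of the tree up to $z$, and step~3c prevents any further change until it has arrived. Hence none of these gates loses its excitation, and the $k$-th switch of $z$ occurs after step~3a and before step~3d of the event $(z,k)$.

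Finally, a station could lose its excitation only if an awaited literal became false while its process is waiting for it. For step~1 this is excluded by Lemma~\ref{le:sync}. For steps~2 and~3a it is excluded by Lemma~\ref{le:phase}, since each of these waits lies in a phase that moves the signal towards the awaited value. For step~3c it is excluded by the previous paragraph.

\emph{Visible steps are steps of $C$.} Let $x\in\conf C$ count the visible steps performed so far, and suppose that the next one is $e=(z,k)$. Then $P_z$ has seen the root of $T_e$ on during the rising phase. So for some $p\in\Pi(e)$ all the flags of the corresponding conjunction were on. In that phase a leaf is on only if the event that it names has occurred. Hence $x\geq p$, and $x$ enables $e$ by Lemma~\ref{le:local}(2).

\emph{Steps of $C$ can be performed.} Consider a reachable state of $A$ with visible configuration $x$, and let $x$ enable $e=(z,k)$, of round $r$. Perform hidden steps for as long as possible. This terminates, since no process can pass a further step~3c whose event has not occurred, and the trees are acyclic. In the resulting state, every process has toggled the flags of all its events in $x$, and it has finished every round whose events it has all performed.

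By (L) applied to $x+z$, all processes have finished round $r-2$. The process $P_z$ is in round $r$, and it is not blocked in step~1, by Lemma~\ref{le:sync}. It is not blocked in step~2, because the trees examined there are stable with all their leaves on, or all off, as required. By Lemma~\ref{le:local}(2) we have $x\geq p$ for some $p\in\Pi(e)$, so the root of $T_e$ is on and $P_z$ is not blocked in step~3a. Therefore $P_z$ has toggled $t_e$, the change has reached the root of the output tree, and $z$ is excited.
\end{proof}

\subsection{Down to the Library}

It remains to remove the guarded stations and to adjust polarities. For the first task we use a standard sequencing element of handshake circuits~\cite{Var,vB}. We replace~(\ref{eq:guard}) with
\begin{equation}\label{eq:seq}
\begin{aligned}
n_1&:=u, & n_2&:=n_1\wedge\neg n_5, & n_3&:=n_2\wedge\ell,\\
n_4&:=n_3\vee n_5, & n_5&:=n_1\wedge n_4, & h&:=n_4\wedge\neg n_3 .
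\end{aligned}
\end{equation}
The new signals $(n_1,\dots,n_5)$ start at $00000$ if $h=0$ and at $10011$ if $h=1$. For the stations of the second half, $u$ and $h$ are complemented throughout.

\begin{lemma}[removing the guards]\label{le:guard}
The circuit $B$ obtained by making this replacement in all the guarded stations implements $A$.
\end{lemma}

\begin{proof}
In $A$, after $u$ switches it does not switch again until $h$ has followed it. Moreover, once $\ell$ is true while $u=1$ and $h=0$, it stays true until $h$ rises. Under these conditions, inspection of~(\ref{eq:seq}) shows that the element goes through the sequence
\[
n_1\up\ n_2\up\ n_3\up\ n_4\up\ n_5\up\ n_2\dn\ n_3\dn\ h\up
\]
after a rise of $u$, and through $n_1\dn\ n_5\dn\ n_4\dn\ h\dn$ after a fall of $u$. At each point only the next signal of the sequence can be excited. It is in fact excited, except that $n_3\up$ waits for $\ell$. The value of $\ell$ matters only while $n_2=1$, and in that interval it cannot become false. So no excitation is lost, and $h$ can switch in $B$, after some hidden steps, exactly when it can switch in $A$. By induction on runs, the signals of $A$ follow a run of $A$, and hence the two conditions continue to hold for all the stations.
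\end{proof}

\begin{theorem}[rich libraries are complete]\label{th:rich}
Every cyclic semimodular circuit has an implementation over any rich library.
\end{theorem}

\begin{proof}
The circuit $B$ implements $C$ and consists of buffers, inverters and binary gates. We may complement any hidden signal, adjusting its gate, its initial value and the gates that read it. This does not affect the runs, and it flips one coordinate of the corner of each binary gate that reads the signal. We claim that in this way we can make all the binary gates mixed, and also that we can make none of them mixed.

Consider the graph whose vertices are the signals, with one edge for each binary gate, joining its two inputs. In each copy of~(\ref{eq:seq}), the gates of $n_2,n_4,h,n_5$ form a connected component, namely the cycle $n_1,n_5,n_3,n_4$. Their corners are all given by $n_1=n_4=1$ and $n_3=n_5=0$. Complementing $n_3$ and $n_5$ gives all four gates type $11$. Complementing $n_3$ and $n_4$ makes all four mixed.

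The other edges form a forest. In fact, each signal of $A$ is read by at most one binary gate of $A$, so the edges coming from $A$ are disjoint. Each remaining edge belongs to a gate $n_2\wedge\ell$, and its endpoint $n_2$ lies on no other edge. Proceeding outwards from a root in each tree, we can make each edge mixed or not mixed as we please. A visible signal lies only on edges of the last kind, so its tree is a star, and we take that signal as the root. This proves the claim.

Choose the alternative that suits the library. Each binary gate is then a minor of a library function, or the negation of one, and in the latter case we add an inverter by Lemma~\ref{le:delay}. By the same lemma each buffer can be replaced with two inverters.
\end{proof}

\section{Complete Libraries}\label{se:post}

The two previous sections leave no gap between them. This is a consequence of the following description of $\Aand$.

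\begin{lemma}[excluded minors]\label{le:minor}
A function outside $\Aand$ has a minor that is mixed or of type $00$. Dually, a function outside $\Aor$ has a minor that is mixed or of type $11$.
\end{lemma}

\begin{proof}
We identify an assignment with the set of arguments that it makes true. Let $f$ have no minor that is mixed or of type $00$. Then, for pairwise disjoint sets $X,U,V$,
\begin{equation}\label{eq:star}
f(X)\neq f(X\cup U)\ \Rightarrow\ f(X\cup V)\neq f(X\cup U\cup V).
\end{equation}
Otherwise, substitute $1$ on $X$, a signal $u$ on $U$, a signal $v$ on $V$, and $0$ elsewhere. The result would be a binary gate whose corner has $v=0$.

If $f$ is not constant, let $S$ be a minimal set with $f(S)\neq f(\emptyset)$. For $X\subsetneq S$ we have $f(X)\neq f(S)$. By~(\ref{eq:star}), $f(X\cup V)\neq f(S\cup V)$ for all $V$ disjoint from $S$. This says that $f$ is the sum modulo $2$ of the conjunction of $S$ and of the function obtained from $f$ by setting the arguments in $S$ to $0$. By induction, $f$ is a constant plus a sum of conjunctions of pairwise disjoint non-empty sets.

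Suppose that there are two such sets $S$ and $S'$ with $|S|\geq2$. Substitute $u$ on $S'$ and on one element of $S$, substitute $v$ on the rest of $S$, and substitute $0$ elsewhere. Up to negation we get $(u\wedge v)\oplus u=u\wedge\neg v$, which is mixed. So either all the sets are singletons or there is only one, and in both cases $f\in\Aand$. The second assertion follows by complementing the arguments.
\end{proof}

Let $\Mon$ denote the class of monotone functions.

\begin{theorem}[completeness criterion]\label{th:post}
A library is complete iff it is contained in none of $\Mon$, $\Aand$ and $\Aor$.
\end{theorem}

\begin{proof}
A function that is not monotone has the inverter as a minor. Hence, by Lemma~\ref{le:minor}, a library contained in none of the three classes is rich, and it is complete by Theorem~\ref{th:rich}.

Conversely, libraries contained in $\Aand$ or in $\Aor$ are not complete by Corollary~\ref{co:nand}. Consider a semimodular circuit over $\Mon$. Perform rises for as long as possible, and then falls for as long as possible. By monotonicity a fall never enables a rise, so we reach a configuration that enables nothing. By Lemma~\ref{le:join} it is the greatest configuration. Thus the runs have bounded length, and the circuit does not implement~(\ref{eq:run}).
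\end{proof}

\begin{example}
The following libraries are complete: the single gate $a\wedge\neg b$, the single gate $a\vee\neg b$, NAND with OR, and the three-input majority gate with the inverter. The library of all NAND, AND and XOR gates is not complete, and neither is that of all NOR, OR and XOR gates. The proof also shows that a library is complete as soon as it implements the four-signal circuit~(\ref{eq:run}).
\end{example}

We finally observe that the restriction to cyclic circuits in the definition of completeness cannot be removed from Theorem~\ref{th:post}.

\begin{proposition}[cyclicity is needed]
Some semimodular circuit has no implementation whose gates have at most two inputs.
\end{proposition}

\begin{proof}
Take signals $a,y,z$, initially $0$, with $a:=1$. Let $y:=\neg z$ and $z:=y$ while $a=0$, and let $y:=\neg y$ and $z:=\neg z$ when $a=1$. The circuit is semimodular: $y$ and $z$ alternate until $a$ rises, and afterwards they oscillate independently.

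Suppose that $D$ is an implementation with at most two inputs per gate. Let $x_0$ be a configuration of $D$ whose state lies in a terminal strongly connected component, and apply Lemma~\ref{le:block} to $D$ restarted there. A signal that is inactive after $x_0$ switches a bounded number of times in all the runs of $D$, since $x\leq x\vee x_0$ for every configuration $x$. The signals $y$ and $z$ are active. By Lemma~\ref{le:block}(2) they lie in different blocks, because $y$ can run arbitrarily far ahead of $z$. Let $Y$ be the block of $y$.

No $g\in Y$ has an active input $u\notin Y$. Indeed, $g$ keeps switching when everything outside $Y$ is frozen, so its other input would be some $v\in Y$, which takes both values. By Lemma~\ref{le:block}(1), $u$ takes both values independently of $Y$, without affecting the excitation of $g$. So $f_g$ would not depend on $u$.

By Lemma~\ref{le:join}, $D$ has an infinite run in which $y$ and $z$ alternate forever and $a$ never rises. From some point on, no inactive signal switches in this run. Erase from that point all the steps outside $Y$. What remains is still a run, in which $y$ keeps switching while $a$ and $z$ do not. This is impossible in the original circuit.
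\end{proof}

\section{Conclusions and Related Work}\label{se:conc}

We proved that semimodular NAND circuits are eventually distributive, so that NAND gates alone do not suffice for semimodular behaviours. We also characterised the complete libraries. When constants are available, Post's criterion~\cite{Post} says that a library generates all Boolean functions unless it is monotone or affine. Theorem~\ref{th:post} shows what changes when delays are taken into account: the affine class is replaced by its two extensions $\Aand$ and $\Aor$.

The closest earlier work is that of Varshavsky and his coauthors~\cite{VKMR,Var}. The completeness of NAND together with NOR is their result, and Theorem~\ref{th:rich} extends it to all rich libraries, including those made of a single mixed gate. Corollary~\ref{co:nand} is a converse to their theorem on distributive circuits. Their constructions also bound the fan-out, an aspect that we did not consider.

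The lattice of configurations of a circuit and the notion of distributivity go back to Muller and Bartky~\cite{MB}, and event-based models of or-causality in circuits are studied in~\cite{YKKLP}. From~\cite{BCG} we took the description of an event as a class of interchangeable irreducibles, and the presentation of an unstable structure as the quotient of a prime one. The trees $T_e$ realise that quotient in hardware.

The release relation refines the familiar principle that every transition of a hazard-free circuit has to be acknowledged. Martin~\cite{Mar} used this principle to show that very few circuits remain correct when wires also have arbitrary delays. In our model forks have no delay, and the obstruction comes instead from counting the acknowledgements over a period. Practical methods for decomposing gates without hazards are described in~\cite{CKKLY}.

Our results concern closed circuits, and implementations in which the hidden gates are also free from hazards. We leave open the classification of libraries for circuits that are not cyclic, and for circuits whose environment can make choices. Moreover, the network of Section~\ref{se:build} is built from the configurations of a period, and it can be exponentially larger than the given circuit. It would be interesting to know whether this growth can be avoided.

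\end{document}
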